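\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def \R {\mathbb{R}}
\def \E {\mathbb{E}}
\def \A {\mathcal{A}}
\def \C {\mathcal{C}}
\def \F {\mathcal{F}}
\def \M {\mathcal{M}}
\def \V {\mathcal{V}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Haar functions and quasiconformal trees]{Haar functions and the free spaces of quasiconformal trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
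We give a short proof of the theorem of Freeman and Gartland that the Lipschitz free space of a quasiarc is isomorphic to an $L^1$-space, which is purely atomic exactly when the arc is purely 1-unrectifiable. After the arc is repeatedly cut into halves of equal diameter, a telescoping sum of Haar functions computes the free norm up to a constant. A farthest-point decomposition then extends the result to quasiconformal trees. The same two constructions show that these trees have Lipschitz dimension 1.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A \emph{metric tree} is a compact, connected, locally connected metric space, with more than one point, in which any two distinct points $x,y$ are joined by exactly one arc $[x,y]$. It is \emph{$B$-bounded turning} if any two points $x,y$ lie in a continuum of diameter at most $B\,d(x,y)$, and \emph{$D$-doubling} if $D$ balls of half the radius suffice to cover any ball. A tree with both properties is a \emph{quasiconformal tree}, or \emph{QC tree}. If it is homeomorphic to $[0,1]$, it is a \emph{quasiarc}, or \emph{QC arc}. A \emph{leaf} is a point whose removal leaves the tree connected.

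Freeman and Gartland \cite{FG23} determined the Lipschitz free spaces and the Lipschitz dimension of QC trees. The purpose of this paper is to give short and elementary proofs of their three main results.

\subsection{Free Spaces of QC Arcs and Trees}
The \emph{Lipschitz free space} $\F(X)$ is the canonical predual of the space $\Lip_0(X)$ of real Lipschitz functions on $X$ that vanish at a basepoint. We call $X$ \emph{purely 1-unrectifiable} if no subset of $\R$ of positive measure embeds bi-Lipschitzly in $X$.

Two examples are classical. The space $\F([0,1])$ is $L^1:=L^1([0,1])$, and Godard \cite{God10} extended this to geodesic trees. The free space of a snowflake $([0,1],|\cdot|^\alpha)$, $0<\alpha<1$, is isomorphic to $\ell^1$. This goes back to Ciesielski's description of H\"older functions by their Faber--Schauder coefficients \cite{Cie60}. The following theorem contains both examples.

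\begin{thm}[{\cite[Theorem A]{FG23}}]\label{T:arcs}
Let $\gamma$ be a $B$-bounded turning, $D$-doubling arc. There is a measure space $Z$ such that $\F(\gamma)$ is isomorphic to $L^1(Z)$, with isomorphism constant depending only on $B$ and $D$. The space $Z$ is purely atomic if and only if $\gamma$ is purely 1-unrectifiable.
\end{thm}

The proof in \cite{FG23} takes place in $\Lip_0(\gamma)$. It replaces $\gamma$ by a model arc from the Herron--Meyer catalogue \cite{HM12}, approximates the metric by a sequence of rectifiable metrics, and develops differentiation and integration for each of them. From these it builds two mutually inverse operators and proves their weak*-continuity. The last assertion is then deduced from the characterization of the Schur property in \cite{AGPP22}.

None of these steps is needed if one works in $\F(\gamma)$ itself. A dense subspace of $\F(\gamma)$ can be identified with the dyadic step functions on $[0,1)$. Theorem \ref{thm:haar} computes the free norm of such a function from its finite Haar expansion. One inequality is the triangle inequality. The other has to be checked only on indicators of dyadic intervals, whose Haar expansions telescope. The nonatomic part of $Z$ is an explicit subset of $\gamma$, so the last assertion can be read off as well. Theorem \ref{T:arcs} is proved in Section \ref{S:arcs}.

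We keep the central idea of \cite{FG23}, which is to sort dyadic intervals by the ratio of diameter to length; see Remark \ref{R:martingale}. Subdivision into arcs of equal diameter comes from Meyer \cite{Mey11} and Herron--Meyer \cite{HM12}. Haar functions appear as a basis of free $p$-spaces over the Euclidean interval in \cite{AACD20}. What is new here is the direct computation of the norm, and the short route from arcs to trees.

\begin{thm}[{\cite[Theorem C]{FG23}}]\label{T:trees}
Theorem \ref{T:arcs} holds with any QC tree $T$ in place of $\gamma$. Moreover, if $(\beta_i)$ is a countable family of arcs in $T$ covering every point that is not a leaf, then $\F(T)$ is isomorphic to the $\ell^1$-sum $\bigoplus^1_i\F(\beta_i)$.
\end{thm}

In \cite{FG23}, the $\beta_i$ are the arcs obtained from the decomposition of David, Eriksson-Bique, and Vellis \cite{DEV23}, which do cover all non-leaves. That decomposition attaches the leaves of $T$ one net at a time. We use a greedy variant that attaches one farthest point at a time, for which a single packing argument gives all that is needed. Theorem \ref{T:trees} is proved in Subsection \ref{SS:freetree}.

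Among later works, \cite{FG22} takes Theorem \ref{T:trees} as an input to treat unions and quotients of QC trees. Gartland \cite{Gar24} obtains the same alternative between $\ell^1$ and $L^1$ for infinite proper spaces that embed stochastically into $\R$-trees, using \cite{AGPP22}, the Lewis--Stegall theorem, and Pe\l czy\'nski's method. We do not use these results.

\subsection{Lipschitz Dimension}
An \emph{$r$-chain} is a finite sequence whose consecutive points are at distance at most $r$. Following Cheeger and Kleiner \cite{CK13}, a Lipschitz map $f:X\to\R^n$ is \emph{Lipschitz light} if there is a constant $K$ such that, whenever $r>0$ and $\diam E\leq r$, every $r$-chain in $f^{-1}(E)$ has diameter at most $Kr$. The least $n$ admitting such a map is the \emph{Lipschitz dimension} of $X$.

\begin{thm}[{\cite[Theorem D]{FG23}}]\label{T:dim}
Every QC tree has Lipschitz dimension $1$.
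\end{thm}

The original proof rests on Freeman's theorem \cite{Fre22} for arcs, which holds even without doubling. In Subsection \ref{SS:dim} we write down the required map directly. The supplementary results of \cite{FG23}, on non-doubling arcs and on abstract tree-like decompositions, are not treated here.

\section{Preliminaries}

\subsection{Free Spaces and $L^1$-Spaces}
Let $\M(X)$ be the space of finitely supported real functions on $X$ with sum zero, and let $\delta_x$ be the indicator of $\{x\}$. Then $\F(X)$ is the completion of $\M(X)$ in the norm
\[\|u\|_\F=\inf\Big\{\sum_i|c_i|\,d(x_i,y_i)\ :\ u=\sum_ic_i(\delta_{y_i}-\delta_{x_i})\Big\}.\]
We use the following standard facts. For (F1) and (F2) see \cite[Chapter 3]{Wea18}, and for (F4) see \cite{JL01}.
\begin{enumerate}
\item[(F1)] If a seminorm on $\M(X)$ satisfies $\|\delta_y-\delta_x\|\leq C\,d(x,y)$ for all $x,y$, then $\|\cdot\|\leq C\|\cdot\|_\F$. In particular, bi-Lipschitz homeomorphisms induce isomorphisms of free spaces.
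\item[(F2)] If $Y\subset X$, then $\F(Y)$ is isometrically a subspace of $\F(X)$. It is all of $\F(X)$ when $Y$ is dense.
\item[(F3)] If $A\subset\R$ has positive measure, then $\F(A)$ is isomorphic to $L^1$ \cite[Corollary 3.4]{God10}.
\item[(F4)] A separable, infinite-dimensional space $L^1(Z)$ is isomorphic to $\ell^1$ if $Z$ is purely atomic, and to $L^1$ otherwise. The space $L^1$ does not embed in $\ell^1$.
\item[(F5)] Every closed hyperplane of $L^1$ is isomorphic to $L^1$. Indeed, $L^1$ is isomorphic to $L^1\oplus\R$, and all closed hyperplanes of a Banach space are mutually isomorphic.
\end{enumerate}

\subsection{Normalizing the Metric}
On a $B$-bounded turning tree, the function $(x,y)\mapsto\diam[x,y]$ is a metric that lies between $d$ and $Bd$ and is $1$-bounded turning \cite[Lemma 2.5]{BM20}. Our theorems are bi-Lipschitz invariant, so we assume throughout that
\begin{equation}\label{E:bt}
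d(x,y)=\diam[x,y].
\end{equation}
By doubling, there is an integer $N$, depending only on $B$ and $D$, such that for every $r>0$,
\begin{equation}\label{E:pack}
\begin{gathered}
\text{a set of diameter at most $4r$ contains at most $N$ points}\\
\text{at mutual distances at least $r$.}
\end{gathered}
\end{equation}
Both properties pass to subarcs and survive rescaling.

\section{The Free Space of a QC Arc}\label{S:arcs}

In this section $\gamma$ is a QC arc, rescaled to have diameter $1$. Dyadic intervals are half-open subintervals of $[0,1)$. We write $|I|$ for the length of $I$, and $I_0,I_1$ for its left and right halves, which are \emph{siblings}. Let $\V$ be the set of dyadic rationals in $[0,1]$.

\subsection{Bisection}
Choose points $x_t\in\gamma$, $t\in\V$, as follows. Let $x_0,x_1$ be the endpoints of $\gamma$. If $I=[a,b)$ is dyadic with midpoint $m$ and $x_a,x_b$ have been chosen, use the intermediate value theorem to pick $x_m\in[x_a,x_b]$ with $d(x_a,x_m)=d(x_m,x_b)$. Define the \emph{weight} and the \emph{density} of $I$ by
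\[w(I):=d(x_a,x_b),\qquad \rho(I):=w(I)/|I|.\]
The triangle inequality and \eqref{E:bt} give $w(I)/2\leq w(I_0)=w(I_1)\leq w(I)$. Hence
\begin{equation}\label{E:rho}
1\leq\rho(I)\leq\rho(I_0)=\rho(I_1)\leq2\rho(I).
\end{equation}

The next lemma is a form of estimates in \cite{HM12} and \cite[Section 2]{FG23}. It is the only use of doubling in this section.

\begin{lemma}[Dyadic Chains]\label{lem:chain}
The following hold.
\begin{enumerate}
\item If $J\subset I$ are dyadic and $|J|\leq2^{-N}|I|$, then $w(J)\leq w(I)/2$.
\item If $a<b$ are in $\V$, then $[a,b)$ has a finite partition into dyadic intervals $J_i$ with
\[\sum_iw(J_i)\leq4N\max_iw(J_i)\leq4N\,d(x_a,x_b).\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The interval $J$ and the siblings of the dyadic intervals $K$ with $J\subset K\subsetneq I$ partition $I$ into more than $N$ intervals, each of weight at least $w(J)$. By \eqref{E:bt}, their endpoints give more than $N$ points at mutual distances at least $w(J)$, in an arc of diameter $w(I)$. Now apply \eqref{E:pack}.

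(2) Let $m$ be the midpoint of the smallest dyadic interval containing $[a,b)$, so that $a<m<b$. The binary expansion of $b-m$ cuts $[m,b)$, from left to right, into dyadic intervals $J_1,\dots,J_s$ of strictly decreasing lengths. All the intervals after $J_i$ lie in the sibling of $J_i$, which has the same weight as $J_i$. So the weights are nonincreasing, and $w(J_{i+N})\leq w(J_i)/2$ by (1). Their sum is therefore at most $2Nw(J_1)$. Treat $[a,m)$ symmetrically. The last inequality follows from \eqref{E:bt}.
\end{proof}

By (1), the points $x_t$ are dense in $\gamma$, so the order-preserving map $t\mapsto x_t$ extends to a homeomorphism $[0,1]\to\gamma$. From now on we identify $\gamma$ with $[0,1]$ in this way.

\subsection{The Free Norm of a Step Function}
Let $S$ be the span of the indicators of dyadic intervals. Recording the jumps of a step function gives a linear bijection $S\to\M(\V)$ with $1_{[a,b)}\mapsto\delta_b-\delta_a$. We use it to transfer $\|\cdot\|_\F$ to $S$. By (F2), the completion of $S$ in this norm is $\F(\gamma)$. Note that $\|1_I\|_\F=w(I)$.

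The constant $1$ and the Haar functions $h_I:=1_{I_0}-1_{I_1}$ form a linear basis of $S$. We group them as follows.

\begin{definition}[Levels and Blocks]
The \emph{level} $k(I)$ of a dyadic interval $I$ is the least integer $k\geq0$ with $\rho(I_0)\leq2^k$. By \eqref{E:rho}, the level does not decrease on passing to a subinterval. A \emph{top} is a dyadic interval $Q$ that is maximal among those of its level. Its \emph{block} consists of all dyadic $I\subset Q$ with $k(I)=k(Q)$, and $H_Q$ is the span of the corresponding functions $h_I$.
\end{definition}

The blocks partition the dyadic intervals. Thus each $u\in S$ is uniquely a finite sum $u=c+\sum_Qu_Q$ with $c\in\R$ and $u_Q\in H_Q$. Writing $\|\cdot\|_1$ for the norm of $L^1$, put
\[\|u\|_H:=|c|+\sum_Q2^{k(Q)}\|u_Q\|_1.\]

\begin{theorem}[Main Estimate]\label{thm:haar}
For every $u\in S$,
\[\|u\|_\F\leq\|u\|_H\leq36N\|u\|_\F.\]
\end{theorem}

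\begin{proof}
The intervals occurring in $u_Q$, together with their ancestors inside $Q$, all belong to the block of $Q$. Halving these intervals in turn, we can write $u_Q=\sum_Jc_J1_J$, where the $J$ are disjoint and each is a half of an interval of level $k(Q)$. Hence
\[\|u_Q\|_\F\leq\sum_J|c_J|\,\rho(J)|J|\leq2^{k(Q)}\|u_Q\|_1.\]
Since $\|1\|_\F=1$, the first inequality follows.

For the second, fix a dyadic interval $J$. Let $[0,1)=I^0\supset I^1\supset\dots\supset I^n=J$ be the dyadic intervals containing it, and put $e_j:=1_{I^j}/|I^j|$. Since $e_{j+1}-e_j$ is a multiple of $h_{I^j}$, the Haar expansion of $1_J$ is
\[1_J=|J|\Big(1+\sum_{j<n}(e_{j+1}-e_j)\Big).\]
The indices $j<n$ for which $I^j$ lies in a given block are consecutive. So each component $(1_J)_Q$ telescopes to $|J|$ times a difference of two of the $e_j$, and $\|(1_J)_Q\|_1\leq2|J|$. The blocks that occur have distinct levels $k$, all satisfying $2^k<2\rho(J)$ by \eqref{E:rho}. Summing a geometric series,
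\[\|1_J\|_H\leq|J|+2|J|\cdot4\rho(J)\leq9w(J).\]
Lemma \ref{lem:chain}(2) now gives $\|1_{[a,b)}\|_H\leq36N\,d(a,b)$ for all $a<b$ in $\V$, and (F1) finishes the proof.
\end{proof}

\subsection{Identifying the Blocks}
For a top $Q$, let $\C_Q$ be the family of maximal dyadic subintervals of $Q$ that are not in its block, and let $R_Q:=Q\setminus\bigcup\C_Q$. Write $\overline{H_Q}$ for the closure of $H_Q$ in $L^1$.

\begin{lemma}[Blocks are $L^1$-Spaces]\label{lem:block}
The space $\overline{H_Q}$ is isomorphic, with an absolute constant, to $L^1(Z_Q)$, where $Z_Q$ consists of $R_Q$ with Lebesgue measure and at most countably many atoms.
\end{lemma}

\begin{proof}
Let $X\subset L^1$ consist of the functions that vanish off $Q$ and are constant on each member of $\C_Q$. It is isometric to $L^1(R_Q)\oplus_1\ell^1(\C_Q)$. We claim that $\overline{H_Q}=\{g\in X:\int g=0\}$. The inclusion $\subset$ is clear. Conversely, let $g\in X$ have integral zero, and let $I$ be outside the block of $Q$. Either $I\not\subset Q$, and $h_I$ is constant on $Q$, or $I$ lies in a member of $\C_Q$, and $g$ is constant on $I$. In both cases $\int gh_I=0$. Since the Haar series of $g$ converges in $L^1$, the claim follows.

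If $\C_Q$ is empty, then $R_Q=Q$ and $\overline{H_Q}$ is isometric to the fixed hyperplane $\{g\in L^1:\int g=0\}$, so (F5) applies. Otherwise pick $J\in\C_Q$. The value of $g\in\overline{H_Q}$ on $J$ is determined by $\int g=0$, and $\int_J|g|\leq\int_{Q\setminus J}|g|$. Restriction to $Q\setminus J$ is therefore an isomorphism, with constant $2$, onto $L^1(R_Q)\oplus_1\ell^1(\C_Q\setminus\{J\})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:arcs}]
By Theorem \ref{thm:haar}, $\F(\gamma)$ is $36N$-isomorphic to the completion of $(S,\|\cdot\|_H)$. After rescaling each summand, this completion is $\R\oplus_1\bigoplus^1_Q\overline{H_Q}$. Lemma \ref{lem:block} gives the first assertion, with $Z$ the disjoint union of one atom and the spaces $Z_Q$.

If $\gamma$ is not purely 1-unrectifiable, then $\F(\gamma)$ contains a copy of $L^1$ by (F1)--(F3). By (F4), $Z$ is not purely atomic.

Conversely, if $Z$ is not purely atomic, then some $R_Q$ has positive measure. We show that $d$ is bi-Lipschitz equivalent to the Euclidean metric on $R_Q$. Since $|J|\leq w(J)$, Lemma \ref{lem:chain}(2) gives $|x-y|\leq4N\,d(x,y)$ on $\V$, and hence everywhere by continuity. For distinct $x,y\in R_Q$, choose $n\geq0$ with $|x-y|\leq2^{-n}<2|x-y|$. The dyadic intervals of length $2^{-n}$ containing $x$ and $y$ are equal or adjacent. Each of them contains $Q$ or belongs to its block, and so has density at most $2^{k(Q)}$. Thus
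\[d(x,y)\leq2\cdot2^{k(Q)}2^{-n}\leq2^{k(Q)+2}|x-y|.\qedhere\]
\end{proof}

\begin{remark}\label{R:martingale}
Let $\A_k$ be the $\sigma$-algebra generated by the dyadic intervals of density at most $2^k$, with conditional expectation $\E_k$, and put $\E_{-1}=0$. Then $\E_k$ is the projection onto the closed span of $1$ and the Haar functions of level at most $k$. Distinct tops of the same level are disjoint, so Theorem \ref{thm:haar} says that $\|u\|_\F$ is comparable to
\[\sum_{k\geq0}2^k\|(\E_k-\E_{k-1})u\|_1.\]
Passing to duals gives a weak*-isomorphism of $\Lip_0(\gamma)$ onto the space of $L^\infty$-bounded martingale difference sequences for $(\A_k)$. For the Herron--Meyer model arcs, $(\A_k)$ is the filtration of \cite[Section 3]{FG23} up to null sets, and we recover the description of $\Lip_0(\gamma)$ obtained there.
\end{remark}

\section{From Arcs to QC Trees}\label{S:trees}

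Let $T$ be a QC tree. Fix a point $p_1$ and put $T_0=\{p_1\}$. If $T_{n-1}\neq T$, choose a point $t_n$ farthest from $T_{n-1}$. Let $\gamma_n=[p_n,t_n]$ be the arc from $t_n$ that meets $T_{n-1}$ only in its other endpoint $p_n$, and put $T_n=T_{n-1}\cup\gamma_n$. We stop if $T_n=T$.

Suppose that an arc $[p,x]$ meets $T_{n-1}$ only in $p$. Since $T_{n-1}$ is arcwise connected, every arc from $x$ to $T_{n-1}$ contains $[p,x]$. By \eqref{E:bt} and the choice of $t_n$,
\begin{equation}\label{E:gate}
d(p,x)=\dist(x,T_{n-1})\leq\diam\gamma_n.
\end{equation}
In particular, $t_n$ is at distance at least $\diam\gamma_n$ from all earlier $t_m$. If the construction does not stop, compactness forces $\diam\gamma_n\to0$. In either case $T_\infty:=\bigcup_n\gamma_n$ is dense in $T$.

\begin{lemma}[Chains of Subarcs]\label{lem:tree}
For distinct $x,y\in T_\infty$, the arc $[x,y]$ is a finite concatenation of arcs $\sigma_i$, each contained in some $\gamma_n$, such that
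\[\sum_i\diam\sigma_i\leq(4N+1)\,d(x,y),\qquad\max_i\diam\sigma_i\geq\frac{d(x,y)}{6N}.\]
\end{lemma}

\begin{proof}
Let $m\geq1$ be least such that $[x,y]$ meets $T_m$. The intersection is a possibly degenerate subarc $[x',y']$ of $\gamma_m$, labelled so that $x,x',y',y$ occur in this order.

Suppose $x\neq x'$. Starting at $x$, follow the first $\gamma_n$ that contains the current point to its endpoint $p_n$, and repeat until $T_m$ is reached. This traces an arc that meets $T_m$ only in its last point, namely $[x,x']$. Reading it backwards, we get
\[[x',x]=\sigma_1\cup\dots\cup\sigma_s,\]
where $\sigma_j\subset\gamma_{n_j}$ begins at $p_{n_j}$ and $m<n_1<\dots<n_s$. Put $b_j:=d(p_{n_j},x)$. By \eqref{E:bt} and \eqref{E:gate}, the $b_j$ are nonincreasing and
\[\diam\sigma_j\leq b_j\leq\diam\gamma_{n_j}.\]

We claim that $b_{j+N}<b_j/2$ whenever $j+N\leq s$. If not, put $r=b_j/2$. For $j\leq i\leq j+N$, the arc $\gamma_{n_i}$ has diameter at least $r$, so it contains a point $q_i$ with $d(p_{n_i},q_i)=r$. By \eqref{E:gate}, $q_i$ is at distance $r$ from $T_{n_i-1}$, which contains all earlier $q$'s. These $p_{n_i}$ lie on an arc of diameter $2r$, so the $N+1$ points $q_i$ form a set of diameter at most $4r$. This contradicts \eqref{E:pack}.

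The claim gives $\sum_j\diam\sigma_j\leq2Nb_1$. It also gives $b_1\leq N\max_j\diam\sigma_j+b_1/2$, that is, $\max_j\diam\sigma_j\geq b_1/(2N)$. Here $b_1=d(x',x)$. Treat $[y',y]$ in the same way, and keep $[x',y']$ as a single piece. These three arcs have diameter at most $d(x,y)$, and one of them has diameter at least $d(x,y)/3$. Both estimates follow.
\end{proof}

\subsection{The Free Space of a QC Tree}\label{SS:freetree}

\begin{corollary}\label{cor:sum}
The space $\F(T)$ is $(4N+1)$-isomorphic to $\bigoplus^1_n\F(\gamma_n)$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:tree}, every $u\in\M(T_\infty)$ is a finite sum of elements $u_n\in\M(\gamma_n)$. They are unique, because a nonzero element of $\M(\gamma_n)$ is not supported in $T_{n-1}$. The norm $\sum_n\|u_n\|_\F$ dominates $\|u\|_\F$ by the triangle inequality. It is at most $(4N+1)\|u\|_\F$ by Lemma \ref{lem:tree} and (F1). Take completions and use (F2).
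\end{proof}

\begin{proof}[Proof of Theorem \ref{T:trees}]
By Theorem \ref{T:arcs}, the spaces $\F(\gamma_n)$ are uniformly isomorphic to spaces $L^1(Z_n)$. By Corollary \ref{cor:sum}, $\F(T)$ is isomorphic to $L^1(Z)$ for $Z=\bigsqcup_nZ_n$, with a constant depending only on $N$. If $T$ is purely 1-unrectifiable, so is each $\gamma_n$, and $Z$ is purely atomic. Otherwise $\F(T)$ contains a copy of $L^1$, and $Z$ is not purely atomic.

In the same way, $\bigoplus^1_i\F(\beta_i)$ is isomorphic to a space $L^1(Z')$, and $Z'$ is purely atomic exactly when every $\beta_i$ is purely 1-unrectifiable. This is so if $T$ is purely 1-unrectifiable. If $T$ is not, then by the previous paragraph some $\gamma_n$ contains a bi-Lipschitz copy of a positive measure subset of $\R$. Interior points of $\gamma_n$ are not leaves, so some $\beta_i$ contains a part of this copy of positive measure. Hence $Z'$ is purely atomic if and only if $Z$ is, and (F4) gives the second assertion.
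\end{proof}

\subsection{A Lipschitz Light Function}\label{SS:dim}

\begin{lemma}\label{lem:light}
On every QC arc there is a real $8N$-Lipschitz function $f$ such that $\diam f(\sigma)\geq\diam(\sigma)/(24N)$ for every subarc $\sigma$.
\end{lemma}

\begin{proof}
By scaling, we may use the setting of Section \ref{S:arcs}. Put $j(I):=\lfloor\log_4\rho(I)\rfloor$. By \eqref{E:rho}, $j(I_0)=j(I_1)$ equals $j(I)$ or $j(I)+1$. Define slopes $s(I)$ recursively, starting from $s([0,1))=1$. In the first case, give both halves the slope $s(I)$. In the second, give one half the slope $s(I)+4^{j(I)+1}$ and the other $s(I)-4^{j(I)+1}$. Then $s(I)=1\pm4\pm\dots\pm4^{j(I)}$, and so
\[\rho(I)/6\leq|s(I)|\leq2\rho(I).\]
Since $s(I)$ is the average of $s(I_0)$ and $s(I_1)$, there is a function $f$ on $\V$ whose increment across each dyadic $I$ is $s(I)|I|$. In absolute value, this increment lies between $w(I)/6$ and $2w(I)$.

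By Lemma \ref{lem:chain}(2), $f$ is $8N$-Lipschitz, and it extends to the whole arc. By the same lemma and the triangle inequality, each $[a,b]$ with endpoints in $\V$ contains a dyadic interval of weight at least $d(a,b)/(4N)$. This gives the lower bound for such arcs. Any other subarc can be approximated by them from inside.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:dim}]
Apply Lemma \ref{lem:light} to each $\gamma_n$, adding constants successively so that the functions agree at the points $p_n$. By Lemma \ref{lem:tree}, the resulting function $f$ on $T_\infty$ is $L$-Lipschitz with $L=8N(4N+1)$, and
\[d(x,y)\leq144N^2\diam f([x,y])\qquad(x,y\in T_\infty).\]
Extend $f$ to $T$ by continuity.

Let $\diam E\leq r$, and let $z_0,\dots,z_s$ be an $r$-chain in $f^{-1}(E)$. Choose $x,y\in T_\infty$ within distance $r$ of $z_0,z_s$, respectively. The arcs joining consecutive terms of $x,z_0,\dots,z_s,y$ cover $[x,y]$. Each has diameter at most $r$ and an endpoint in $f^{-1}(E)$. Thus $\diam f([x,y])\leq(1+2L)r$, and
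\[d(z_0,z_s)\leq\big(2+144N^2(1+2L)\big)r.\]
The same bound applies to every subchain, so $f$ is Lipschitz light. Finally, the dimension is not $0$, because any two points of the connected space $T$ are joined by $r$-chains for every $r>0$.
\end{proof}

\section{Open Questions}

Freeman and Gartland ask in \cite{FG23} whether the free space of every bounded turning arc is isomorphic to an $L^1$-space, and whether every bounded turning tree has Lipschitz dimension $1$. Our argument does not answer these questions. It uses doubling twice, to obtain the geometric decay in Lemmas \ref{lem:chain} and \ref{lem:tree}.

\end{document}
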